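\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb, enumerate}

\renewcommand \a{\alpha}
\renewcommand \b{\beta}
\newcommand \n{\nabla}
\newcommand \la{\lambda}
\newcommand \om{\omega}
\newcommand \ve{\varepsilon}
\newcommand \id{\mathrm{id}}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \Rn{\mathbb R^n}
\newcommand \Ro{\mathbb R^8}
\newcommand \End{\mathrm{End}}
\newcommand \Cliff{\mathrm{Cliff}}
\newcommand \Span{\mathrm{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \cJ{\mathcal{J}}
\newcommand \cL{\mathcal{L}}
\newcommand \cR{\mathcal{R}}
\newcommand \mU{\mathcal{U}}
\newcommand \og{\mathfrak{o}}
\newcommand \fn{\mathfrak{n}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
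\newtheorem{definition}{Definition}

\begin{document}

\title{Conformally Osserman manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Riemannian manifold is conformally Osserman if, at each point, the Jacobi operators of its Weyl tensor have the same
spectrum for all unit vectors. By a theorem of Nikolayevsky, in dimension $n \ne 3,4,16$ such a manifold is locally
conformal to a flat space or to a rank-one symmetric space. We give a short proof of this theorem. Like the original
one, it starts from the algebraic description of Osserman curvature tensors, but it uses neither octonion calculations
nor the classification of Osserman manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\cR$ be an \emph{algebraic curvature tensor} on $\Rn$, that is, a $(3,1)$ tensor obeying the algebraic identities
of Riemannian curvature. To each vector $X$ it assigns the symmetric operator $\cR_X: Y \mapsto \cR(X,Y)X$, called
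the \emph{Jacobi operator}. These operators determine $\cR$.

\begin{definition}
The tensor $\cR$ is \emph{Osserman} if all the operators $\cR_X$ with $\|X\|=1$ have the same spectrum.
\end{definition}

\begin{definition}
Let $M^n$ be a Riemannian manifold with curvature tensor $R$ and Weyl tensor $W$. We call $M^n$ \emph{Osserman} if $R$
is Osserman at each point, and \emph{conformally Osserman} if $W$ is.
\end{definition}

Osserman \cite{O} conjectured that the spectrum of $R_X$ is constant on the unit tangent bundle only for flat and for
locally rank-one symmetric spaces. After the work of Chi \cite{Chi}, Gilkey, Swann and Vanhecke \cite{GSV} divided the
problem into an algebraic part, describing the Osserman tensors, and a geometric part, finding the manifolds which
have such curvature. For $n \ne 16$, both parts were completed by Nikolayevsky \cite{N1,N2,N3}.

The conformal question is due to Bla\v zi\'c and Gilkey \cite{BG1}, who answered it for $n>6$ not divisible by $4$.
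The general answer was conjectured in \cite{BGNS}, and the following theorem was proved in \cite{N4}.

\begin{theorem}[Nikolayevsky] \label{t:co}
Let $M^n$, $n \ne 3,4,16$, be a connected $C^\infty$ Riemannian manifold. If $M^n$ is conformally Osserman, then it is
locally conformally equivalent to a Euclidean space or to a rank-one symmetric space.
\end{theorem}

For $n=3$ the hypothesis is empty, and for $n=4$ it says that the metric is self-dual or anti-self-dual \cite{BG2}.
The case $n=16$ is reduced in \cite{N5} to a conjecture on algebraic curvature tensors.

Our aim is a simpler proof of Theorem~\ref{t:co}. We start from the same pointwise algebraic result as \cite{N4}
(Theorem~A below) and otherwise use only textbook facts. The simplifications are as follows.
\begin{enumerate}[(a)]
\item One trace identity determines the Cotton tensor for all Clifford structures in all dimensions $n>4$
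(Lemma~\ref{l:Q}). In \cite{N4} this takes three separate arguments and a theorem of Pfister on the level of a field.
\item The Bianchi identity is then solved explicitly (Lemma~\ref{l:nablaJ}). It has a spurious solution, found in
\cite{N4} and excluded there by a long curvature computation. We exclude it by exterior differentiation
(Lemma~\ref{l:s}).
\item In dimension eight, one substitution of isotropic vectors replaces the octonion arithmetic
(Lemma~\ref{l:eight}).
\item A symmetry argument (Lemma~\ref{l:einstein}) replaces both the case analysis of Codazzi tensors and the appeal
to the geometric part of the Osserman Conjecture.
\item Zeros of $W$ are excluded by a linear ordinary differential equation instead of the boundary point theorem,
with no special case for $n=6$.
\end{enumerate}

Several ideas come from the original proof. We follow \cite{N4} in writing the curvature in the form \eqref{eq:R} and
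in introducing the quadratic map $Q$; formula \eqref{eq:Q} and relations equivalent to \eqref{eq:beta} and
\eqref{eq:pp} appear there. Pairs of vectors with $\cJ X \cap \cJ Y=0$ are used in \cite{N1,N4}, and isotropic vectors
in dimension eight in \cite{N2,N4}. Other sources are named where they are used.

Section~\ref{s:clifford} collects the linear algebra of Clifford structures. In Section~\ref{s:conf} we prove
Theorem~\ref{t:cocl}, which contains Theorem~\ref{t:co} and also identifies the conformal factor.

\section{Clifford structures of algebraic curvature tensors}
\label{s:clifford}

\subsection{Clifford structures}
\label{ss:clifford}

We identify vectors with $1$-forms, and a skew-symmetric operator $A \in \og(n)$ with the $2$-form $\<AX,Y\>$. Thus
$(a \wedge b)X=\<a,X\>b-\<b,X\>a$. Operators carry the inner product $\<A,B\>=\Tr(AB^t)$, so that
$\<a \wedge b,A\>=2\<Aa,b\>$ for $A \in \og(n)$.

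\begin{definition}[\cite{GSV}]
A \emph{Clifford structure} $\Cliff(\nu)$ for $\cR$ consists of operators $J_1,\dots,J_\nu \in \og(n)$ with
$J_iJ_j+J_jJ_i=-2\delta_{ij}\id$ and of real numbers $\la_0,\eta_1,\dots,\eta_\nu$ such that
\begin{equation}\label{eq:cs}
\cR(X,Y)=\la_0 X \wedge Y+T(X,Y), \qquad
T(X,Y)=\sum\nolimits_{i} \eta_i\bigl(2\<J_iX,Y\>J_i+J_iX \wedge J_iY\bigr).
\end{equation}
\end{definition}

We allow $\eta_i=0$, and write
\[
\om_i(X,Y)=\<J_iX,Y\>, \qquad \cJ=\Span(J_1,\dots,J_\nu), \qquad \fn=\{A \in \og(n) : [A,\cJ] \subset \cJ\}.
\]
For a unit vector $X$, the vectors $X,J_1X,\dots,J_\nu X$ are orthonormal, so nonzero elements of $\cJ$ are
invertible. The Jacobi operator of $T$ is $T_XY=3\sum_i \eta_i \om_i(X,Y)J_iX$. In particular, $T$ is Osserman and its
Ricci operator is scalar. The algebraic result on which we rely is the following converse.

\begin{theoremA}[{\cite[Proposition~1 and Section~2]{N3}, \cite[Proposition~1]{N2}}]
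For $n>4$, $n \ne 16$, every Osserman algebraic curvature tensor on $\Rn$ has a Clifford structure.
\end{theoremA}

\subsection{Clifford structures on $\Ro$}
\label{ss:eight}

We recall some standard facts on Clifford modules \cite[Chapter~I]{LM}. If $n=2^{4a+b}c$ with $c$ odd and
$0 \le b \le 3$, then $\nu \le 8a+2^b-1$. Hence $3\nu \le n+1$ unless $n=4,8,16$.

For $\nu=4,5,6$, the Clifford algebra has only one $8$-dimensional module, so on $\Ro$ every system $J_1,\dots,J_\nu$
with $\nu \ge 4$ extends to a system $J_1,\dots,J_7$. For the latter, $J_1 \cdots J_7=\pm\id$, and the products of at
most three distinct $J_i$'s form an orthogonal basis of $\End(\Ro)$. The $J_i$ and the $J_iJ_j$, $i<j$, span $\og(8)$,
and the $J_iJ_j$ span $\fn$. Thus $\fn$ is the orthogonal complement of $\cJ$ in $\og(8)$.

\begin{lemma}\label{l:types}
Let $n>4$, and let $\cR$ have a Clifford structure $\Cliff(\nu)$, with $\nu \le 5$ if $n=16$. If $\cR$ is not of
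constant curvature, then it has a Clifford structure of one of two types:
\begin{enumerate}[\rm (I)]
\item $\nu \ge 1$, $3\nu \le n+1$, and all the $\eta_i$ are nonzero;
\item $n=8$, $\nu=7$, and no four of the $\eta_i$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Dropping the terms with $\eta_i=0$ gives type (I), unless $n=8$ and $\nu \ge 4$. In that case extend the structure to
$\nu=7$, with zero coefficients. Since $\sum_{i=1}^7 \om_i(X,Y)J_iX=(X \wedge Y)X$, adding the same constant to all
seven $\eta_i$ can be compensated by a change of $\la_0$. If four of them are equal, we make these zero and get
type (I).
\end{proof}

\subsection{A technical lemma}
\label{ss:lemma}

Call an orthonormal basis of $\Rn$ \emph{monomial} if each $J_i$ permutes its vectors up to sign. The existence of such
bases is well known (compare \cite{CD}); we need the fact that there are many of them.

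\begin{lemma}\label{l:tech}
{\ }
\begin{enumerate}[\rm 1.]
\item A quadratic form which vanishes on every vector of every monomial basis is zero.
\item Let $3\nu \le n+1$ and $X \ne 0$. The vectors $Y$ for which $J_1X,\dots,J_\nu X,J_1Y,\dots,J_\nu Y$ are linearly
independent are dense both in $\Rn$ and in $(\cJ X)^\perp$.
\item Let $3\nu \le n+1$, and let $P:\Rn \to \Rn$ be a quadratic map with $P(X) \in \cJ X$ for all $X$. Then
$P(X)=\sum_j \<b_j,X\>J_jX$ for some $b_j \in \Rn$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The symmetric operators of such forms make up a linear space, on which the conjugations by the $J_i$ act as
commuting involutions. If this space is nonzero, it therefore contains an $A \ne 0$ which commutes or anticommutes
with each $J_i$.

Let $G$ be the group generated by the $J_i$. Each of its elements is symmetric or skew-symmetric, and any two commute
or anticommute. Choose a maximal set $G_0$ of symmetric elements of $G$ commuting with one another and with $A$. Let
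$X$ be a common unit eigenvector of $G_0$ with $AX=\la X$, $\la \ne 0$. An element $h \in G \setminus G_0$ is
skew-symmetric, or anticommutes with $A$ or with an element of $G_0$; in each case $hX \perp X$. Hence the orbit $GX$
is, up to signs, an orthonormal basis of a $G$-invariant subspace. Repeating the construction on the orthogonal
complement, with $\id$ in place of $A$, we include $X$ in a monomial basis. But $\<AX,X\> \ne 0$, a contradiction.

2. If the vectors are dependent, then $Y=JJ'X$ for some $J,J' \in \cJ$. For $\nu=1$ such $Y$ form a line. For
$\nu \ge 2$ we can write $Y=aX+bJJ'X$ with $J,J'$ orthonormal, and then $JJ'$ depends, up to sign, only on the plane
$\Span(J,J')$. So these $Y$ form a set of dimension at most $2+2(\nu-2)<n-\nu=\dim(\cJ X)^\perp$.

3. Write $P(X)=\sum_j f_j(X)J_jX$, with $f_j(0)=0$; the functions $f_j$ are continuous. For $X,Y$ as in assertion~2,
the coefficients of $J_jX$ and $J_jY$ in $P(X+Y)+P(X-Y)=2P(X)+2P(Y)$ give
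\[
f_j(X+Y)+f_j(X-Y)=2f_j(X), \qquad f_j(X+Y)-f_j(X-Y)=2f_j(Y).
\]
So $f_j(X+Y)=f_j(X)+f_j(Y)$ for a dense set of pairs, and $f_j$ is linear.
\end{proof}

\section{Weyl tensors with a Clifford structure. Proof of Theorem~\ref{t:co}}
\label{s:conf}

Metrics in dimension $n \le 2$ are locally conformally flat, and by the Weyl--Schouten Theorem so are metrics with
$W \equiv 0$ and $n>4$. In view of Theorem~A, Theorem~\ref{t:co} is therefore a consequence of the next statement.

\begin{theorem}\label{t:cocl}
Let $(M^n,g)$, $n>4$, be a connected smooth Riemannian manifold. Assume that at each point $x$ the Weyl tensor has a
Clifford structure $\Cliff(\nu(x))$, with $\nu(x) \le 5$ if $n=16$. Then either $W \equiv 0$, or $W$ has no zeros and
$(M^n,\|W\|g)$ is locally isometric to a rank-one symmetric space.
\end{theorem}

Here is the plan. Near a generic point where $W \ne 0$, the Clifford structure can be chosen smooth
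(Lemma~\ref{l:smooth}). For type (I), the second Bianchi identity shows that, after a conformal change, the $\eta_i$
are constant and $\cJ$ is parallel (Lemmas~\ref{l:Q}--\ref{l:s}). Type (II) does not occur (Lemma~\ref{l:eight}). The
rescaled metric is then Einstein and locally symmetric (Lemma~\ref{l:einstein}). Finally, the Einstein equation is
linear in $\|W\|^{-1/2}$, which prevents $W$ from vanishing.

\begin{proof}[Proof of Theorem~\ref{t:cocl}]
Let $M_1=\{x \in M^n : W(x) \ne 0\}$, and assume that $M_1 \ne \varnothing$.

\begin{lemma}\label{l:smooth}
A dense subset of $M_1$ is covered by connected open sets $\mU$ on each of which $W$ has a Clifford structure of a
fixed type, {\rm (I)} or {\rm (II)}, with constant $\nu$ and smooth $\la_0,\eta_i,J_i$.
\end{lemma}

\begin{proof}
The image of a semialgebraic set under a polynomial map is a finite union of embedded smooth submanifolds, over each of
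which the map has a smooth section (take a semialgebraic section and decompose its graph into Nash cells; see
\cite[Chapters~2 and~9]{BCR}). Apply this, for each $\nu$, to the map $(\la_0,\eta_i,J_i) \mapsto \cR$ given by
\eqref{eq:cs} on the set of structures of type (I) or (II). By Lemma~\ref{l:types}, in a local orthonormal frame on
$M_1$ the tensor $W$ takes values in the union of the resulting submanifolds. Their preimages under $W$ form a finite
cover by locally closed sets, so the interiors of the preimages have dense union. On each interior, compose $W$ with
the section.
\end{proof}

Until the end of Lemma~\ref{l:einstein} we work on one such set $\mU$. Let
$S=\frac{1}{n-2}\bigl(\Ric-\frac{\mathrm{scal}}{2(n-1)}\id\bigr)$ be the Schouten operator and
$\rho=S+\frac12\la_0\,\id$. With the convention $R(X,Y)=\n_{[X,Y]}-[\n_X,\n_Y]$ we have
\begin{equation}\label{eq:R}
R(X,Y)=\rho X \wedge Y+X \wedge \rho Y+T(X,Y).
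\end{equation}
Define vector fields $p_i$, tensors $\a_i$ and a quadratic map $Q$ by
\begin{gather*}
p_i=\tfrac12\n\eta_i, \qquad \a_i(Z,X,Y)=\eta_i\<(\n_ZJ_i)X,Y\>+\<p_i,Z\>\om_i(X,Y), \\
3\<Q(X),Z\>=\<(\n_Z\rho)X-(\n_X\rho)Z,X\>.
\end{gather*}
Then $Q(X) \perp X$. Since $\n_ZJ_i$ anticommutes with $J_i$, we have $\a_i(Z,X,J_iX)=\<p_i,Z\>\|X\|^2$. Also,
\begin{equation}\label{eq:nablaT}
\tfrac13\<(\n_UT)_XY,Z\>=\sum\nolimits_i\bigl(\om_i(X,Y)\a_i(U,X,Z)+\om_i(X,Z)\a_i(U,X,Y)\bigr).
\end{equation}
We use the second Bianchi identity in the form
\begin{equation}\label{eq:bianchi0}
\<(\n_ZR)_XY,Y\>-\<(\n_YR)_XY,Z\>-\<(\n_XR)_YX,Z\>=0.
\end{equation}
By \eqref{eq:nablaT}, the contribution of $T$ to the left-hand side is $3B_\a(X,Y,Z)$, where
\begin{equation}\label{eq:B}
\begin{split}
B_\a(X,Y,Z)=\sum\nolimits_i\Bigl(&\om_i(X,Y)\bigl(2\a_i(Z,X,Y)+\a_i(X,Y,Z)+\a_i(Y,Z,X)\bigr)\\
&+\om_i(Y,Z)\a_i(X,X,Y)+\om_i(Z,X)\a_i(Y,X,Y)\Bigr).
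\end{split}
\end{equation}
Adding the contribution of $\rho$ we obtain
\begin{equation}\label{eq:bianchi}
B_\a(X,Y,Z)+\<Q(X)+Q(Y),Z\>=0 \qquad \text{for orthonormal } X,Y,Z.
\end{equation}
For any tensors $\a_i$ skew-symmetric in the last two arguments, \eqref{eq:B} does not change if a multiple of $X$ is
added to $Y$, or multiples of $X$ and $Y$ to $Z$. So $B_\a$ vanishes on linearly dependent triples and is determined by
its values on orthonormal ones.

\begin{lemma}\label{l:Q}
For all $X$,
\begin{equation}\label{eq:Q}
Q(X)=\sum\nolimits_i\<J_ip_i,X\>J_iX.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q'(X)$ be the left-hand side minus the right-hand side. Call a subspace $L$ of a tangent space \emph{adapted} if,
for each $i$, either $J_iL=L$ or $J_iL \perp L$. We claim that if $L$ is adapted and $d=\dim L \ge 3$, then
\begin{equation}\label{eq:trace}
\sum\nolimits_X\<Q'(X),Z\>=0 \qquad \text{for } Z \in L,
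\end{equation}
where $X$ runs over an orthonormal basis of $L$. This is the contracted Bianchi identity on $L$. Indeed, let $p$ be the
sum of those $p_i$ for which $J_iL=L$. For $Y \in L$, equation \eqref{eq:nablaT} gives
\[
\tfrac13\sum\nolimits_X\<(\n_UT)_XY,Y\>=2\sum\nolimits_{i:\,J_iL=L}\a_i(U,Y,J_iY)=2\<p,U\>\|Y\|^2.
\]
This identity and its polarization, applied to the three terms of \eqref{eq:bianchi0}, show that
$\sum_{X,Y}B_\a(X,Y,Z)=2(d-2)\<p,Z\>$. We may assume that $Z$ belongs to the basis. Summing \eqref{eq:bianchi} over
the ordered pairs of distinct basis vectors $X,Y \ne Z$ and dividing by $2(d-2)$, we get $\sum_X\<Q(X),Z\>=-\<p,Z\>$.
The right-hand side of \eqref{eq:Q} gives the same sum, which proves \eqref{eq:trace}.

Now fix a monomial basis, regarded up to signs, and a vector $Z$ in it. Put $q(X)=\<Q'(X),Z\>$, so that $q(Z)=0$. For a
fixed $i$, the basis splits into $n/2$ pairs $\{X,J_iX\}$. Each $J_j$, $j \ne i$, acts on the set of pairs as an
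involution without fixed points. Hence any two pairs span an adapted subspace, and \eqref{eq:trace} gives
\[
q(X)+q(J_iX)=-q(J_iZ)
\]
for each pair other than $\{Z,J_iZ\}$. Then \eqref{eq:trace} for the whole tangent space reads $(2-n/2)\,q(J_iZ)=0$. As
$n \ne 4$, it follows that $q(J_iX)=-q(X)$ for all basis vectors $X$ and all $i$. In particular, $q$ vanishes on the
orbit of $Z$ under the group generated by the $J_i$.

If $X$ and $Y$ are distinct basis vectors outside this orbit, then either $Y=\pm J_iX$ for some $i$, or $\Span(X,Y,Z)$
is adapted. In both cases $q(X)+q(Y)=0$. The number of basis vectors outside the orbit is zero or at least three: for
$\nu=1$ it is $n-2$, and for $\nu \ge 2$ every orbit has at least four elements. So $q$ vanishes on the whole basis.
As $Z$ was arbitrary, so does $Q'$, and $Q'=0$ by assertion~1 of Lemma~\ref{l:tech}.
\end{proof}

\begin{lemma}\label{l:nablaJ}
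For type {\rm (I)}, there are smooth vector fields $c_{ij}$ and $s_{ij}=\frac12(c_{ij}+c_{ji})$ such that
\begin{equation}\label{eq:nablaJ}
\eta_i\n_ZJ_i=J_ip_i \wedge Z+p_i \wedge J_iZ+\sum\nolimits_{j \ne i}\bigl(\<c_{ij},Z\>J_j+s_{ij} \wedge J_jZ\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_i(Z,X,Y)=\a_i(Z,X,Y)+\<(Z \wedge J_ip_i)X,Y\>$. On an orthonormal triple, the added term affects only the
second line of \eqref{eq:B}, and by \eqref{eq:Q} it contributes $\<Q(X)+Q(Y),Z\>$. So \eqref{eq:bianchi} says that
$B_\gamma=0$ identically. For $Y \perp \cJ X$ this becomes
\[
\sum\nolimits_i\gamma_i(X,X,Y)J_iY=\sum\nolimits_i\gamma_i(Y,X,Y)J_iX.
\]
By assertion~2 of Lemma~\ref{l:tech}, $\gamma_i(X,X,Y)=0$ whenever $Y \perp \cJ X$. By assertion~3, there are vector
fields $b_{ij}$ with $\gamma_i(X,X,\cdot)=\sum_j\<b_{ij},X\>J_jX$. They are smooth, because
$\<b_{ij},X\>\|X\|^2=\gamma_i(X,X,J_jX)$, and the same formula gives $b_{ii}=2p_i$.

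Thus $\gamma_i=\sum_j b_{ij} \otimes \om_j+\theta_i$, where the $\theta_i$ are $3$-forms. Substituting into
\eqref{eq:B} we find
\[
\sum\nolimits_i\om_i(X,Y)\tau_i(X,Y,Z)=0, \qquad \text{where } \tau_i=4\theta_i+\sum\nolimits_j(b_{ij}+b_{ji})\wedge\om_j.
\]
Polarize this quadratic identity in $Y$ and evaluate it on $J_kX$ and a vector orthogonal to $\cJ X$. The result is
$\tau_k(X,\cdot,Z) \in \cJ X$. By skew-symmetry, also $\tau_k(X,\cdot,Z) \in \cJ Z$. As $\cJ X \cap \cJ Z=0$ for a
dense set of pairs, $\tau_k=0$.

Hence $\theta_i=-\sum_j s_{ij} \wedge \om_j$ with $s_{ij}=\frac14(b_{ij}+b_{ji})$. Setting $c_{ij}=b_{ij}-s_{ij}$ we get
$\gamma_i(Z,\cdot,\cdot)=\sum_j(\<c_{ij},Z\>J_j+s_{ij} \wedge J_jZ)$ and $c_{ij}+c_{ji}=2s_{ij}$. Since
$c_{ii}=s_{ii}=p_i$, this is \eqref{eq:nablaJ}.
\end{proof}

We now compare \eqref{eq:nablaJ} with the derivatives of the Clifford relations.

\begin{lemma}\label{l:s}
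For type {\rm (I)}, $s_{ij}=0$ and $\eta_i^{-1}p_i=\eta_j^{-1}p_j$ for all $i \ne j$.
\end{lemma}

\begin{proof}
\emph{Step 1: algebraic relations.} As $\n_ZJ_i$ anticommutes with $J_i$, the sum of \eqref{eq:nablaJ} and its
conjugate by $J_i$ vanishes:
\[
\sum\nolimits_{j \ne i}\bigl(s_{ij} \wedge J_jZ+J_is_{ij} \wedge J_iJ_jZ\bigr)=0.
\]
Apply this operator to $J_kZ$, $k \ne i$, and sum over an orthonormal basis of $Z$'s. The two wedges give
$-J_jJ_ks_{ij}-n\delta_{jk}s_{ij}$ and $J_jJ_ks_{ij}+\Tr(J_iJ_jJ_k)J_is_{ij}$ respectively, so
\begin{equation}\label{eq:str}
n\,s_{ik}=\sum\nolimits_{j \ne i,k}\Tr(J_iJ_jJ_k)\,J_is_{ij}.
\end{equation}
For $\nu \le 2$ the sum is empty. For $\nu \ge 4$ the traces vanish, since $J_iJ_jJ_k$ anticommutes with a fourth
$J_l$. For $\nu=3$ the operator $J_1J_2J_3$ is symmetric and orthogonal, so $|\Tr(J_1J_2J_3)|<n$ unless it equals
$\pm\id$. Therefore, at each point, either $s_{ij}=0$ for all $i \ne j$, or $\nu=3$ and $J_1J_2=\pm J_3$.

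Next, for $i \ne j$ we have $\<(\n_ZJ_i)X,J_jX\>+\<(\n_ZJ_j)X,J_iX\>=0$. Substitute \eqref{eq:nablaJ}. In both of the
above cases, each nonzero wedge has a factor in $\Span(Z,J_iZ,J_jZ,J_iJ_jZ)$. For a unit vector $X$ orthogonal to this
subspace the wedges contribute nothing, and we find that the vector fields $\b_{ij}=\eta_i^{-1}c_{ij}$ satisfy
\begin{equation}\label{eq:beta}
\b_{ij}=-\b_{ji}, \qquad \text{and hence} \qquad (\eta_i-\eta_j)\b_{ij}=2s_{ij}.
\end{equation}
For a unit vector $X=Z$, equation \eqref{eq:nablaJ} gives $\eta_i\<(\n_XJ_i)X,J_jX\>=\<J_jJ_ip_i+c_{ij}+s_{ij},X\>$.
Together with \eqref{eq:beta}, this yields
\begin{equation}\label{eq:pp}
J_iJ_j(\eta_i^{-1}p_i-\eta_j^{-1}p_j)=(\eta_i^{-1}+\eta_j^{-1})s_{ij}.
\end{equation}
So it remains to prove that $s_{ij}=0$.

Suppose not. Then on an open set $\nu=3$ and, after changing the sign of $J_3$ if necessary, $J_1J_2=J_3$. From now on
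$(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. By \eqref{eq:str}, $s_{ij}=J_kv$ for a single smooth vector field
$v \ne 0$. Now \eqref{eq:pp} reads $\eta_i^{-1}p_i-\eta_j^{-1}p_j=(\eta_i^{-1}+\eta_j^{-1})v$, and the sum of these
three equations gives
\begin{equation}\label{eq:harm}
\eta_1^{-1}+\eta_2^{-1}+\eta_3^{-1}=0.
\end{equation}
By \eqref{eq:beta}, the $\eta_i$ are distinct, and $\b_k:=\b_{ij}=\kappa_kJ_kv$, where $\kappa_k=2/(\eta_i-\eta_j)$. We
shall show that also $\eta_1+\eta_2+\eta_3=0$. With \eqref{eq:harm}, this gives the contradiction
$\eta_1^2+\eta_2^2+\eta_3^2=0$.

\smallskip
\emph{Step 2: exterior differentiation.} Put $F_k=\eta_k\om_k$ and $\Omega_k=d\b_k+\b_i \wedge \b_j$. The cyclic sums
of the tensors $Z \mapsto a \wedge Z$, $Z \mapsto \<a,Z\>J_l$ and $Z \mapsto a \wedge J_lZ$ are $0$, $a \wedge \om_l$
and $-2a \wedge \om_l$. So \eqref{eq:nablaJ} and \eqref{eq:beta} give
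\begin{equation}\label{eq:dF}
dF_k=\sum\nolimits_{l \ne k}(c_{kl}-2s_{kl}) \wedge \om_l=\b_j \wedge F_i-\b_i \wedge F_j.
\end{equation}
Differentiating again, we get $\Omega_j \wedge F_i=\Omega_i \wedge F_j$. We use this in the way familiar from
quaternionic K\"ahler geometry (compare \cite[Chapter~14]{B}). At a fixed point, let $L=\Span(v,J_1v,J_2v,J_3v)$, and
let $L'$ be a $\cJ$-invariant four-dimensional subspace orthogonal to $L$; it exists because $n>4$. Evaluating on
$(X,J_lX,Y,J_mY)$, with unit vectors $X \in L$ and $Y \in L'$, we obtain
\[
\eta_l^{-1}\Omega_l(X,J_lX)=\eta_m^{-1}\Omega_m(Y,J_mY) \qquad \text{for all } l \ne m.
\]
As there are three indices, the same then holds for $l=m$. For a $2$-form $\Psi$ define
\[
\delta_k(\Psi)=\tfrac12\sum\nolimits_X\Psi(X,J_kX)-\tfrac12\sum\nolimits_Y\Psi(Y,J_kY),
\]
where $X$ and $Y$ run over orthonormal bases of $L$ and $L'$. Then
\begin{equation}\label{eq:delta}
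\delta_k(\Omega_k)=\delta_k(\om_k)=0, \qquad \delta_k(a \wedge b)=\<J_ka,b\> \quad \text{for } b \in L.
\end{equation}

\smallskip
\emph{Step 3: the Lie derivative along $v$.} We compute $\delta_k(\cL_vF_k)$ in two ways. First,
\[
(\cL_v\om_k)(X,J_kX)=\<\n_Xv,X\>+\<\n_{J_kX}v,J_kX\>.
\]
So $\delta_k(\cL_vF_k)=\eta_kh$, where $h$, the difference of the traces of $\n v$ over $L$ and $L'$, does not depend
on $k$.

Second, $\iota_v\b_k=0$ and $\iota_vF_k=\mu_k\b_k$, where $\mu_k=\eta_k/\kappa_k=\frac12\eta_k(\eta_i-\eta_j)$. Note
that $\mu_1+\mu_2+\mu_3=0$. By \eqref{eq:dF}, $\iota_vdF_k=-\mu_k\b_i \wedge \b_j$, and Cartan's formula gives
\[
\cL_vF_k=d\mu_k \wedge \b_k+\mu_k\Omega_k-2\mu_k\b_i \wedge \b_j.
\]
Apply $\delta_k$, use \eqref{eq:delta} and divide by $\kappa_k$. Since $\sum_l\kappa_l^{-1}=0$, we have
$\kappa_i\kappa_j/\kappa_k=\kappa_k-\kappa$ with $\kappa=\sum_l\kappa_l$, so
\[
\mu_kh=v(\mu_k)-2\mu_k(\kappa_k-\kappa)\|v\|^2=v(\mu_k)+2\kappa\mu_k\|v\|^2-2\eta_k\|v\|^2.
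\]
Summing over $k$ and using $\sum_k\mu_k=0$, we obtain $\eta_1+\eta_2+\eta_3=0$, as required.
\end{proof}

\begin{lemma}\label{l:eight}
The Clifford structure on $\mU$ cannot be of type {\rm (II)}.
\end{lemma}

\begin{proof}
Suppose it is, and use the basis of $\End(\Ro)$ from Subsection~\ref{ss:eight}. The operator $\n_ZJ_i \in \og(8)$
anticommutes with $J_i$, so it equals $\sum_{j \ne i}\<a_{ij},Z\>J_jJ_i$ modulo $\cJ$. For distinct $i,j,k$, the
coefficient of $J_jJ_iJ_k$ in $\n_Z(J_iJ_k+J_kJ_i)=0$ gives $a_{ij}=a_{kj}$. Thus, for some smooth vector fields $a_j$,
\begin{equation}\label{eq:a}
\n_ZJ_i \equiv \sum\nolimits_{j \ne i}\<a_j,Z\>J_jJ_i=\tfrac12\Bigl[\sum\nolimits_j\<a_j,Z\>J_j,\,J_i\Bigr] \pmod{\cJ}.
\end{equation}

We claim that $J_ja_j$ does not depend on $j$. By relabelling, it suffices to prove that $J_3a_3=J_4a_4$, and since
the other five $\eta_i$ are not all equal, we may assume that $\eta_5 \ne \eta_6$. Extend all tensors, including the
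inner product, complex linearly to $\bc^8$. Let $X$ be a common eigenvector of the commuting complex structures
$J_1J_2$, $J_3J_4$, $J_5J_6$. Then
\[
\<X,X\>=0, \qquad J_7X \in \bc X, \qquad J_{2r}X=\ve_rJ_{2r-1}X, \quad \ve_r^2=-1 \quad (r=1,2,3).
\]
Consequently the $3$-form on $\bc^7$ with components $\phi_{ijk}=\<J_iJ_jX,J_kX\>$ is
\[
\phi=\phi_{135}\,(e^1+\ve_1e^2) \wedge (e^3+\ve_2e^4) \wedge (e^5+\ve_3e^6).
\]
Here $\phi_{135} \ne 0$, as otherwise $\<AX,X\>=0$ for every $A$ in our basis of $\End(\Ro)$, which forces $X=0$.

Take $Y=J_1X$ and $Z=J_3X$ in \eqref{eq:bianchi0}. All inner products of $X,Y,Z$ vanish, so the terms with $\rho$ drop
out and $B_\a(X,Y,Z)=0$. Moreover, $\om_i(X,Y)=\om_i(X,Z)=0$ for all $i$. By \eqref{eq:B} and \eqref{eq:a},
\[
0=\sum\nolimits_i\om_i(Y,Z)\a_i(X,X,Y)=\sum\nolimits_{i,j}\eta_i\<a_j,X\>\phi_{i13}\phi_{ji1}
=\phi_{135}^2(\eta_5-\eta_6)\<a_3+\ve_2a_4,X\>.
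\]
As $J_3J_4X=-\ve_2X$, this says that $\<a_3+J_3J_4a_4,X\>=0$. The vectors $X$ span $\bc^8$, and the claim follows.

So $a_j=\frac12J_ju$ for a vector field $u$, and $\frac12\sum_j\<a_j,Z\>J_j$ is the orthogonal projection of
$u \wedge Z$ to $\cJ$. Since $\cJ^\perp=\fn$, equation \eqref{eq:a} means that the metric connection
$D_Z=\n_Z-u \wedge Z$ preserves $\cJ$. Its curvature therefore takes values in $\fn=\cJ^\perp$. By \eqref{eq:R}, this
curvature is
\[
R^D(X,Y)=KX \wedge Y+X \wedge KY+T(X,Y), \qquad K=\rho+\n u+u \otimes u-\tfrac12\|u\|^2\id.
\]
Summing over an orthonormal basis, we get for each $k$
\[
0=\sum\nolimits_E\<R^D(E,J_kE),J_k\>=4\Tr K+160\,\eta_k-16\sum\nolimits_i\eta_i.
\]
So all the $\eta_k$ are equal, a contradiction.
\end{proof}

The next lemma is related to the theorem of Derdzi\'nski and Roter \cite{DR} on Riemannian metrics with parallel Weyl
tensor, but we prove it directly.

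\begin{lemma}\label{l:einstein}
The metric $|\eta_1|g$ on $\mU$ is Einstein and locally symmetric.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:eight}, the structure is of type (I). Replacing $g$ by $fg$ preserves $W$ and the $J_i$, and divides
$\la_0$ and the $\eta_i$ by $f$. So we may assume that $\eta_1=\pm1$. By Lemma~\ref{l:s}, all the $p_i$ and $s_{ij}$
then vanish, and $\a_i=\sum_j c_{ij} \otimes \om_j$ with $c_{ij}=-c_{ji}$. Hence $Q=0$ by \eqref{eq:Q}, $\n T=0$ by
\eqref{eq:nablaT}, and $\cJ$ is parallel. In particular, $R(X,Y) \in \fn$ for all $X,Y$.

At a given point, $\rho$ is the only symmetric operator for which the right-hand side of \eqref{eq:R} takes values in
$\fn$. Indeed, let the difference of two such operators have orthonormal eigenvectors $E_a$ with eigenvalues $t_a$. If
$a \ne b$ and $t_a+t_b \ne 0$, then $E_a \wedge E_b \in \fn$. The operator $[J_1,E_a \wedge E_b] \in \cJ$ has rank at
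most $4<n$, so it is zero, and $E_b=\pm J_1E_a$. As $n>4$, every index $a$ thus lies in a triple with
$t_a+t_b=t_b+t_c=t_c+t_a=0$, and $t_a=0$.

An orthogonal operator which commutes or anticommutes with each $J_i$ preserves $T$ and $\fn$, so by this uniqueness it
commutes with $\rho$. Thus $\rho$ commutes with the $J_i$. Taking exponentials, we see that $\rho$ also commutes with
every $A \in \og(n)$ such that $[A,\cJ]=0$.

Suppose that $X$ and $Y$ are unit vectors in eigenspaces $V$ and $V'$ of $\rho$ with eigenvalues $r \ne r'$. Both
eigenspaces are $\cJ$-invariant, so
\[
A:=R(X,Y)=(r+r')X \wedge Y+\sum\nolimits_i\eta_iJ_iX \wedge J_iY
\]
maps $V$ to $V'$. So does $[A,J_i]$, which also preserves $V$ because it lies in $\cJ$. Hence $[A,J_i]$ is a singular
element of $\cJ$, that is, zero. Then $A$ commutes with $\rho$, which contradicts $AJ_1X=\eta_1J_1Y$.

Therefore $\rho$ is scalar, and the metric is Einstein. As $Q=0$, the scalar is constant, and $\n R=0$.
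\end{proof}

The metric $\hat g=\|W\|g$ on $M_1$ depends only on the conformal class of $g$. On each $\mU$ it is a constant multiple
of $|\eta_1|g$, because the Weyl tensor of the latter metric has constant norm. By Lemmas~\ref{l:smooth}
and~\ref{l:einstein} and by continuity, $\hat g$ is Einstein and locally symmetric on all of $M_1$.

To show that $M_1=M^n$ we use the standard prolongation of the conformal Einstein equation (see \cite{BEG}). Put
$\sigma=\|W\|^{-1/2}$, so that $\hat g=\sigma^{-2}g$. In terms of $g$, the Einstein condition for $\hat g$ says that,
for some function $\psi$ on $M_1$,
\begin{equation}\label{eq:ae}
\n_X\n\sigma=\psi X-\sigma SX.
\end{equation}
The trace of \eqref{eq:ae} is $\triangle\sigma+\sigma\Tr S=n\psi$. As $\operatorname{div}S=\n\Tr S$, its divergence is
\[
\n\triangle\sigma+\Ric\n\sigma+S\n\sigma+\sigma\n\Tr S=\n\psi.
\]
Since $\Ric=(n-2)S+(\Tr S)\id$, these two equations give
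\begin{equation}\label{eq:psi}
\n\psi=-S\n\sigma.
\end{equation}
If $M_1 \ne M^n$, there is a smooth curve $x:[0,1] \to M^n$ with $x(t) \in M_1$ for $t<1$ and $W(x(1))=0$. By
\eqref{eq:ae} and \eqref{eq:psi}, in a parallel frame along this curve the triple $(\sigma,\n\sigma,\psi)$ solves a
linear system of ordinary differential equations whose coefficients are continuous on $[0,1]$. So $\sigma(x(t))$ is
bounded, whereas $\|W(x(t))\|^{-1/2} \to \infty$ as $t \to 1$. Hence $M_1=M^n$.

As $M^n$ is connected, $(M^n,\hat g)$ is locally isometric to a single symmetric space. This space is not flat, and it
is Osserman because it is Einstein and $W$ is Osserman. It therefore has rank one \cite[Lemma~2.3]{GSV}: for $X$
tangent to a maximal flat, the eigenvalues of the Jacobi operator are $\pm\ell(X)^2$ for linear forms $\ell$, not all
zero, and these can be constant on the unit sphere only if the flat is one-dimensional.
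\end{proof}

\end{document}
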